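\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

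\begin{document}

\title{The optimal Liouville exponent for semilinear Kolmogorov equations\\ with time-measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-negative solutions of $Yu=\A u+u^p$, where $Y-\A$ is a degenerate Kolmogorov operator on $\R\times\R^N$ with coefficients measurable in time and H\"older continuous in space. For $1<p\le 1+2/N$ we prove universal interior bounds and show that every blow-up occurs at the exact ODE rate. If the diffusion depends on time only and there are no lower order terms, all ancient solutions are constant in space. This range is determined by the topological dimension $N$, and it strictly contains the Fujita range $p\le1+2/Q$, where $Q$ is the homogeneous dimension. It is also optimal: for each $p$ slightly larger than $1+2/N$ we construct an equation in the class with a bounded positive entire solution.
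\end{abstract}

\section{Introduction}
This paper is about Liouville theorems and blow-up for degenerate Kolmogorov equations with a superlinear source. For $d\le N$ and $p>1$, we consider non-negative solutions of
\begin{equation}\label{eq}
 Yu=\A u+u^p,
\end{equation}
where
\[
 \A=\sum_{i,j=1}^d a_{ij}(t,x)\partial_{ij}+\sum_{i=1}^d a_i(t,x)\partial_i+a_0(t,x),\qquad
 Y=\partial_t+\la Bx,\nabla\ra,\qquad (t,x)\in\R\times\R^N,
\]
and $B$ is a constant matrix. Our interest lies in the case $d<N$, in which the diffusion reaches the last $N-d$ variables only through the drift.

The basic example, with $N=2d$, is the kinetic Fujita equation
\begin{equation}\label{kin}
 \partial_tu+v\cdot\nabla_yu=\Delta_vu+u^p,\qquad (v,y)\in\R^d\times\R^d,
\end{equation}
in which a reaction is added to the Langevin dynamics in phase space. For the semilinear heat equation, a priori bounds and blow-up rates follow from the classification of the solutions defined for all negative times. We determine the largest exponent up to which such a classification holds for the class \eqref{eq}.

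\subsection{Main assumptions}
We always write
\[
 q=p-1,\qquad \g=1/q,
\]
and we fix $0<\alpha\le\min\{q,\frac12\}$.

\begin{assumption}[\bf Structure of the drift]\label{assB}
We have $\R^N=\R^{d_0}\times\dots\times\R^{d_r}$ with $d=d_0\ge\dots\ge d_r\ge1$, and
\[
 B=\begin{pmatrix}
 0&\cdots&0&0\\
 B_1&\cdots&0&0\\
 \vdots&\ddots&\vdots&\vdots\\
 0&\cdots&B_r&0
 \end{pmatrix},
\]
where $B_k$ is a $(d_k\times d_{k-1})$-matrix of rank $d_k$. The case $r=0$, $B=0$ is allowed.
\end{assumption}
This is the normal form of the drifts that satisfy H\"ormander's condition and are homogeneous under a group of dilations (cf.\ \cite{LP}). For $x=(x^{(0)},\dots,x^{(r)})$, the dilations, the anisotropic norm and the homogeneous dimension are
\[
 D(\lambda)x=\big(\lambda^{2k+1}x^{(k)}\big)_{0\le k\le r},\qquad
 |x|_B=\sum_{k=0}^r|x^{(k)}|^{\frac1{2k+1}},\qquad
 Q=\sum_{k=0}^r(2k+1)d_k .
\]
We set $[\varphi]_\alpha=\sup_{x\ne y}|\varphi(x)-\varphi(y)|/|x-y|_B^\alpha$ and $\|\varphi\|_\alpha=\|\varphi\|_\infty+[\varphi]_\alpha$.

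\begin{assumption}[\bf Coefficients]\label{assA}
The coefficients of $\A$ are Borel functions, and there is $\mu\ge1$ such that the symmetric matrix $(a_{ij})$ has eigenvalues in $[\mu^{-1},\mu]$ and
\[
 [a_{ij}(t,\cdot)]_\alpha,\ \|a_i(t,\cdot)\|_\alpha,\ \|a_0(t,\cdot)\|_\alpha\le\mu,\qquad t\in\R.
\]
\end{assumption}
Both assumptions are in force in the whole paper. We call \emph{model equation} the special case
\begin{equation}\label{model}
 Yu=\sum_{i,j=1}^da_{ij}(t)\partial_{ij}u+u^p .
\end{equation}

\subsection{Main results}
For $u_t=\Delta u+u^p$ on $\R^N$, Fujita \cite{F} showed that there are no positive global solutions if $p<1+2/N$. For larger $p$ small data give global solutions, and Liouville theorems depend on finer structure. Below the Sobolev exponent, Giga and Kohn \cite{GK1} obtained the blow-up rate from a weighted energy, Merle and Zaag \cite{MZ} classified the ancient solutions obeying that rate, and Quittner \cite{Qu} excluded positive entire solutions. Pol\'a\v cik, Quittner and Souplet \cite{PQS} showed that the absence of entire solutions is equivalent to universal bounds.

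For hypoelliptic operators, Fujita exponents were determined by Pascucci \cite{Pa}; see \cite{RT} for recent results and references. For our operators the Fujita exponent is $1+2/Q$. Liouville theorems for linear Kolmogorov equations can be found in \cite{KL} and \cite{KPP}. To our knowledge, when $d<N$ and $p>1+2/Q$, it was not known whether positive entire solutions exist or whether blow-up can be faster than the ODE rate, even for \eqref{kin}. The drift is skew-symmetric and has the same order as the diffusion, so the equation has no known gradient structure and the energy arguments of \cite{GK1,MZ,Qu} do not apply.

We use a local version of the strong Lie solutions of \cite{PPe} and \cite{LPP}.

\begin{definition}[\bf Solution]\label{defsol}
A solution of \eqref{eq} on an open set $\Omega$ is a continuous function $u\ge0$ such that $u,\partial_iu,\partial_{ij}u$, for $i,j\le d$, are bounded and $\alpha$-H\"older continuous in $x$ with respect to $|\cdot|_B$, uniformly on compact subsets of $\Omega$, and
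\[
 u(t,e^{tB}x)-u(s,e^{sB}x)=\int_s^t(\A u+u^p)(\tau,e^{\tau B}x)\,d\tau
\]
whenever the arc $\{(\tau,e^{\tau B}x):s\le\tau\le t\}$ lies in $\Omega$.
\end{definition}
No condition at infinity is imposed in the next two results.

\begin{theorem}[\bf Liouville theorem]\label{T1}
Let $1<p\le1+2/N$ and $T\in\R$. If $u$ is a solution of \eqref{model} on $]-\infty,T[\,\times\R^N$, then either $u\equiv0$ or
\begin{equation}\label{ode}
 u(t,x)=\big(q(T_*-t)\big)^{-\g}\qquad\text{for some }T_*\ge T.
\end{equation}
In particular, the only solution on $\R\times\R^N$, and the only stationary solution, is zero.
\end{theorem}

For $z_0=(t_0,x_0)$ let $\Qc_\rho(z_0)=\{(t,x):|t-t_0|<\rho^2,\ |x-e^{(t-t_0)B}x_0|_B<\rho\}$.

\begin{theorem}[\bf Universal bounds and blow-up rate]\label{T2}
Let $1<p\le 1+2/N$.
\begin{itemize}
\item[i)] There is $C=C(B,\mu,\alpha,p)$ such that every solution of \eqref{eq} on $\Qc_\rho(z_0)$, with $\rho\le1$, satisfies
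\begin{equation}\label{univ}
 u(z_0)\le C\rho^{-2\g}.
\end{equation}
\item[ii)] If $u$ is a solution of \eqref{eq} on $]0,T[\,\times\R^N$ and $\limsup_{t\uparrow T}\|u(t)\|_\infty=\infty$, then
\[
 \lim_{t\uparrow T}(T-t)^\g\|u(t)\|_\infty=\g^\g,\qquad
 \lim_{t\uparrow T}(T-t)^{\g+1}\|\A u(t)\|_\infty=0 .
\]
\end{itemize}
\end{theorem}

The exponent cannot be increased, for any degenerate drift. Let $\Delta_d=\sum_{i\le d}\partial_{ii}$.

\begin{theorem}[\bf Optimality]\label{T3}
Let $d<N$ and $1+2/N<p<1+2/d$. There exist $\mu\ge1$ and a measurable function $a:\R\to[\mu^{-1},\mu]$ such that
\begin{equation}\label{scalar}
 Yu=a(t)\Delta_du+u^p
\end{equation}
has a bounded positive solution on $\R\times\R^N$.
\end{theorem}
Rescalings of this solution violate \eqref{univ} as well. The constant $\mu$ in Theorem \ref{T3} depends on $p$. Thus $1+2/N$ is the threshold for the class of equations; we do not determine the threshold for an individual operator, such as one with constant coefficients.

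\begin{remark}
We compare $1+2/N$ with the exponents suggested by scaling.
\begin{itemize}
\item[i)] For \eqref{kin} the Fujita range is $p\le1+\frac1{2d}$, while Theorems \ref{T1} and \ref{T2} hold for $p\le1+\frac1d$.
\item[ii)] For stationary solutions, test function arguments as in \cite{CC} reach $Q/(Q-2)$, which is smaller than $1+2/N$ as soon as $Q>N+2$.
\item[iii)] If $Q>2N+2$, our range extends beyond the Sobolev exponent $(Q+2)/(Q-2)$. This happens for all chains with $d=1$ and $N\ge3$, for which $Q=N^2$.
\end{itemize}
\end{remark}

The proof of Theorem \ref{T1} rests on a lower bound for the full Hessian of $\log u$. Bounds of this kind go back to Li and Yau \cite{LY} and Hamilton \cite{Ha}. They were proved for linear Kolmogorov equations in \cite{PPo,Hu,Lee} and for the semilinear heat equation in \cite{CCK,ACCM}. Our version is expressed through a covariance matrix in which the past is weighted by the solution itself. The weight is a scalar, so it enters the determinant with the power $N$, and this is where the topological dimension comes from. For Theorem \ref{T3} we alternate reaction phases with short pulses of diffusion, in such a way that the Hessian bound is attained up to a constant factor at each step.

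Section \ref{sec2} contains the Hessian bound and the classification of bounded ancient solutions. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec3}, and Theorem \ref{T3} in Section \ref{sec4}. The regularity and compactness lemmas are collected in the appendices. We write $\|\cdot\|_{2,\alpha}$ for the norm of the usual Euclidean space $C^{2,\alpha}(\R^N)$ of bounded functions, and $\Pi=\diag(I_d,0)$.

\section{Ancient solutions of the model equation}\label{sec2}
Let $A(t)$ be the matrix $(a_{ij}(t))$ extended by zeros to size $N\times N$. If $u$ solves \eqref{model}, then $U(t,x)=u(t,e^{tB}x)$ solves
\begin{equation}\label{lag}
 \partial_tU=\Lc_tU+U^p,\qquad \Lc_t=\tr\big(\At(t)\nabla^2\big),\qquad \At(t)=e^{-tB}A(t)e^{-tB^*}.
\end{equation}
We call $U$ the \emph{Lagrangian form} of $u$. We have $\mu^{-1}J\le\At\le\mu J$, where $J(t)=e^{-tB}\Pi e^{-tB^*}$, and
\begin{equation}\label{poly}
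 \la J(t)\zeta,\zeta\ra=|\pi_\zeta(t)|^2,\qquad
 \pi_\zeta(t):=\sum_{k=0}^r\frac{(-t)^k}{k!}B_1^*\cdots B_k^*\zeta^{(k)}\in\R^d .
\end{equation}
The matrices $B_1^*\cdots B_k^*$ are injective. Hence $\C(s,t):=2\int_s^t\At$ is positive definite for $s<t$. Moreover
\begin{equation}\label{hom}
 \det e^{tB}=1,\qquad D(\lambda)e^{tB}=e^{\lambda^2tB}D(\lambda),\qquad D(\lambda)J(t)D(\lambda)=\lambda^2J(\lambda^2t).
\end{equation}
It follows that the \emph{rescaling of $u$ at $(t_0,x_0)$ with factor $\lambda$}, namely
\begin{equation}\label{resc}
 (t,x)\longmapsto\lambda^{2\g}u\big(t_0+\lambda^2t,\ D(\lambda)x+e^{\lambda^2tB}x_0\big),
\end{equation}
solves a model equation with the same $\mu$.

For a symmetric matrix $\C\ge0$ let $G_\C\varphi(x)=\mathbb E\,\varphi(x+X)$, where $X$ is a centered Gaussian vector with covariance $\C$. The evolution operator of $\Lc_t$ is $G_{s,t}:=G_{\C(s,t)}$ (cf.\ \cite{BP}). If $w,g$ are bounded and continuous and $\partial_tw-\Lc_tw\ge g$ in the sense of distributions, then testing against the backward Gaussian flow gives
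\begin{equation}\label{duh}
 w(t)\ge G_{s,t}w(s)+\int_s^tG_{\tau,t}\,g(\tau)\,d\tau .
\end{equation}
In particular bounded solutions of \eqref{lag} are \emph{mild}: equality holds in \eqref{duh} with $w=U$ and $g=U^p$. By Lemma \ref{reg}, a bounded mild solution on an open time interval is bounded in $C^{2,\alpha}(\R^N)$, locally uniformly in time. It is therefore a solution in the sense of Definition \ref{defsol}. Since $\C(s,t)>0$, a bounded ancient solution is either zero or everywhere positive.

\subsection{A matrix Harnack inequality}
\begin{proposition}\label{harn}
Let $U$ be a bounded positive solution of \eqref{lag} on a time interval containing $[t_0,t_1]$ in its interior. Let $n(t)$ be a continuous function with $qU^q\le n$, let $E>0$ solve $E'=nE$, and set
\[
 S(t)=S_0+2\int_{t_0}^tE(s)\At(s)\,ds .
\]
Assume that either $S_0=0$, or $S_0>0$ and $\nabla^2\log U(t_0)\ge-E(t_0)S_0^{-1}$. Then
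\begin{equation}\label{H}
 \nabla^2\log U(t,x)\ge-E(t)S(t)^{-1},\qquad t_0<t\le t_1,\ x\in\R^N .
\end{equation}
The inequality is strict at time $t$, unless $qU^q\equiv n$ on $[t_0,t]\times\R^N$.
\end{proposition}

\begin{proof}
We compare $U$ with a geometric mean of its translates, as in concavity maximum principles (cf.\ \cite{Ko}). Fix $\zeta\ne0$ and set
\[
 z=S\zeta,\qquad \delta=E\la S\zeta,\zeta\ra,\qquad b=E^2\la\At\zeta,\zeta\ra,
\]
so that $z'=2E\At\zeta$ and $\delta'=n\delta+2b$. Let $U_\pm(t,x)=U(t,x\pm z(t))$, $W=\sqrt{U_+U_-}$ and $\xi=\frac12\nabla\log(U_+/U_-)$. Averaging the equations satisfied by $\log U_\pm$ gives
\[
 \frac{\partial_tW-\Lc_tW}{W}=\la\At\xi,\xi\ra+2E\la\At\zeta,\xi\ra+\frac{U_+^q+U_-^q}{2}\ \ge\ W^q-b .
\]
Let $V=e^{-\delta/2}U$. Since $V^q\ge(1-q\delta/2)U^q$, we have
\[
 \frac{\partial_tV-\Lc_tV}{V}=U^q-\frac{n\delta}2-b\ \le\ V^q-b-\frac\delta2\,(n-qU^q).
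\]
Therefore $w=(W-V)\exp\int_{t_0}^tb$ satisfies
\[
 \partial_tw-\Lc_tw\ge cw+\frac\delta2\,V(n-qU^q),
\]
where $c=(W^p-V^p)/(W-V)$ is bounded and non-negative. By assumption $w(t_0)\ge0$. From \eqref{duh} and Gronwall's lemma, applied to $\sup_xw^-$, we obtain $w\ge0$. A second application of \eqref{duh} yields
\[
 w(t)\ge\frac12\int_{t_0}^t\delta(s)\,G_{s,t}\big[V(n-qU^q)(s)\big]\,ds .
\]
Now replace $\zeta$ by $\e\zeta$, divide by $\e^2$ and let $\e\to0$. We find
\[
 U\,\big\la(\nabla^2\log U+ES^{-1})S\zeta,S\zeta\big\ra(t)\ge\int_{t_0}^t\delta(s)\,G_{s,t}\big[U(n-qU^q)(s)\big]\,ds .
\]
Both claims follow, because $S(t)$ is invertible, $\delta(s)>0$ for $s>t_0$, and $G_{s,t}$ has a positive kernel.
\end{proof}

Since $\Lc_tU\ge U\tr(\At\,\nabla^2\log U)$, inequality \eqref{H} implies that, for each $x$, the function $y(t)=\g U(t,x)^{-q}$ satisfies
\begin{equation}\label{yineq}
 y'\le-1+q\kappa y\quad\text{a.e.},\qquad \kappa:=E\tr(\At S^{-1})=\tfrac12(\log\det S)'>0 .
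\end{equation}
This inequality is strict wherever \eqref{H} is.

\subsection{Classification of bounded ancient solutions}
\begin{proposition}\label{bdd}
Let $1<p\le1+2/N$. Every bounded solution of \eqref{model} on $]-\infty,T[\,\times\R^N$ is independent of $x$.
\end{proposition}

\begin{proof}
We may assume that $T>0$ and $U>0$. Let
\[
 m(t)=\g\|U(t)\|_\infty^{-q},\qquad E(t)=\exp\int_0^t\frac{ds}{m(s)} .
\]
Thus $m(t)$ is the lifespan of the solution of $\xi'=\xi^p$ with initial value $\|U(t)\|_\infty$. The function $m$ is locally Lipschitz continuous, $\inf m>0$, and $m'\ge-1$ by the mild formulation. In particular
\begin{equation}\label{mlin}
 m(t)\le m(0)+|t|\ \text{ for }t\le0,\qquad\text{and }R:=mE\text{ is non-decreasing}.
\end{equation}
We use Proposition \ref{harn} with $n=1/m$.

\emph{Step 1.} We show that it is enough to prove
\begin{equation}\label{div}
 \int_{-\infty}^0E(s)|s|^{2r}ds=\infty .
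\end{equation}
Assume \eqref{div}. Fix $t$ and a vector $e$ in the last block $\R^{d_r}$, and let $S_{t_0}=2\int_{t_0}^tE\At$. As $t_0\downarrow-\infty$ the matrices $S_{t_0}^{-1}$ decrease, so $\zeta_{t_0}:=S_{t_0}^{-1}e$ converges to some $\zeta$. Since $\la S_{t_0}\zeta_{t_0},\zeta_{t_0}\ra=\la\zeta_{t_0},e\ra$ is bounded, Fatou's lemma gives $\int_{-\infty}^tE|\pi_\zeta|^2<\infty$. By \eqref{poly} and \eqref{div}, this forces $\zeta^{(r)}=0$. Hence $\la S_{t_0}^{-1}e,e\ra\to0$.

By \eqref{H}, $\log U(t)$ is convex in the direction $e$. Being bounded above, it is constant in that direction. As $e^{tB}e=e$, the function $u$ does not depend on $x^{(r)}$. If $r=0$ we are done. Otherwise $u$ solves a model equation with one block less, for which the condition on $p$ still holds, and we conclude by induction on $r$.

\emph{Step 2.} From now on we suppose that \eqref{div} fails. Then $S(t)=2\int_{-\infty}^tE\At$ is finite, and \eqref{H} and \eqref{yineq} hold with this $S$. Integrating \eqref{yineq} and taking the infimum over $x$, we get $m'\le-1+q\kappa m$. Equivalently,
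\begin{equation}\label{Psi}
 \Psi:=\frac{(\det S)^{q/2}}{mE}\quad\text{is non-decreasing.}
\end{equation}
Since $\inf m>0$, we can choose $t_j\le-j$ with $m_j:=m(t_j)\le2\inf_{t\le-j}m(t)$. Choose $x_j$ with $u(t_j,x_j)/\|u(t_j)\|_\infty\to1$. Let $U^j$ be the Lagrangian form of the rescaling of $u$ at $(t_j,x_j)$ with factor $\sqrt{m_j}$, and let $m^j,E^j,S^j$ be the associated functions. With $\tau=t_j+m_jt$ and $\Lambda_j=D(\sqrt{m_j})^{-1}e^{t_jB}$, \eqref{hom} gives
\[
 m^j(t)=\frac{m(\tau)}{m_j},\qquad E^j(t)=\frac{E(\tau)}{E(t_j)},\qquad S^j(t)=\frac{\Lambda_jS(\tau)\Lambda_j^*}{E(t_j)} .
\]
We have $m^j\ge\frac12$ on $]-\infty,0]$, so $E^j\ge e^{-2}$ on $[-1,0]$, and $S^j(0)\ge cI$ with $c>0$ independent of $j$. By \eqref{Psi},
\begin{equation}\label{key}
 \big(\det S^j(0)\big)^{q/2}\,R(t_j)^{\frac{qN}2-1}\,m_j^{\frac{q(Q-N)}2}=\Psi(t_j)\le\Psi(0).
\end{equation}
The first and third factors are bounded away from zero. If $qN<2$, it follows that $R(t_j)\ge c>0$. Then \eqref{mlin} gives $E(t)\ge c/(m(0)+|t|)$ for all $t\le0$. This implies \eqref{div}, a contradiction.

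\emph{Step 3.} It remains to treat $qN=2$. In this case \eqref{key} shows that $S^j(0)$ is bounded and that $\Psi(-\infty)>0$. By \eqref{mlin}, $t_j+\frac34m_j\to-\infty$. Hence
\begin{equation}\label{ratio}
 \frac1{m^j(t)E^j(t)}\Big(\frac{\det S^j(t)}{\det S^j(0)}\Big)^{q/2}=\frac{\Psi(t_j+m_jt)}{\Psi(t_j)}\longrightarrow1
\end{equation}
uniformly on $[0,\frac12]$. Moreover $m^j\ge\frac14$ on $]-\infty,\frac34]$. By Lemma \ref{comp}, along a subsequence the coefficients converge weakly-$*$ and $U^j$ converges locally uniformly to a bounded solution $\bar U$ of the limit equation. Since $q\bar U(0,0)^q=1$, this solution is positive.

The functions $E^j$ and $S^j$ are equi-Lipschitz on $[0,\frac12]$, so we may assume that they converge uniformly to $\bar E$ and $\bar S$. By \eqref{ratio}, $m^j$ converges uniformly to a Lipschitz function $\bar m$. The limits satisfy the assumptions of Proposition \ref{harn} on $[0,\frac12]$, with $n=1/\bar m$ and $S_0=\bar S(0)$. Differentiating the limit of \eqref{ratio}, we obtain
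\[
 \bar m'=-1+q\bar\kappa\bar m,\qquad\bar m(0)=1 .
\]
If $q\bar U^q\equiv1/\bar m$ on some time interval, then $\bar m'=-1$ there, which is impossible because $\bar\kappa>0$. So \eqref{yineq} is strict for $y(t)=\g\bar U(t,0)^{-q}$. As $y(0)=\bar m(0)$, we get $y(\frac12)<\bar m(\frac12)$. This contradicts $q\bar U^q\le1/\bar m$.
\end{proof}

\section{Universal bounds and blow-up rate}\label{sec3}
If $u$ solves \eqref{eq} and $\lambda\le1$, the rescaling \eqref{resc} solves an equation that satisfies Assumption \ref{assA} with the same $\mu$. The seminorms of its second order coefficients, and the norms of the other coefficients, are at most $\mu\lambda^\alpha$. As $\lambda\to0$, only the values $a_{ij}(t_0+\lambda^2t,e^{\lambda^2tB}x_0)$ survive. These are the coefficients frozen in space along an integral curve of $Y$, as in the parametrix of \cite{LPP}, and weak-$*$ compactness makes up for their lack of regularity in time.

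The next lemma holds for every $p>1$. It is the doubling argument of \cite{PQS}.

\begin{lemma}\label{doub}
Let $u_n$ be solutions on $\Qc_{\rho_n}(z_n)$, $\rho_n\le1$, of equations \eqref{eq} with a common $\mu$. If $\rho_n^{2\g}u_n(z_n)\to\infty$, then some model equation has a bounded positive solution on $\R\times\R^N$. If all the equations are of the form \eqref{scalar}, so is this model equation.
\end{lemma}

\begin{proof}
After rescaling we may assume that $z_n=0$ and $\rho_n=1$. Let $k_n=u_n(0)^{q/4}$ and $\lambda(z)=u_n(z)^{-q/2}$. Start from $z=0$ and, as long as possible, move from $z$ to a point of $\Qc_{k_n\lambda(z)}(z)$ at which $u_n>2u_n(z)$. After $i$ moves the radius of the cylinder is at most $2^{-iq/2}/k_n$. For $|z|,\rho\le1$, the set $\Qc_\rho(z)$ lies within Euclidean distance $C\rho$ of $z$. So all these cylinders lie in a ball of radius $C/k_n$ about the origin, on which $u_n$ is bounded if $n$ is large.

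The procedure therefore stops at some point $z$. The rescaling of $u_n$ at $z$ with factor $\lambda(z)$ equals $1$ at the origin and is at most $2$ on $\Qc_{k_n}(0)$. Lemma \ref{comp} concludes the proof.
\end{proof}

\begin{remark}\label{mp}
The comparison principle for bounded functions holds in our class of solutions. Indeed, the integrand in Definition \ref{defsol} is locally equicontinuous in $x$. Thus, for $t$ outside a null set, the Lagrangian form satisfies its equation at every $x$. One then adds $\e e^{Kt}(1+|x|^2)$ to the difference of the two functions and differentiates in $t$ the minimum over $x$, which is locally Lipschitz continuous. The differential inequality is needed only where the difference is negative.
\end{remark}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Proposition \ref{bdd}, a bounded entire solution of \eqref{model} solves $u'=u^p$ on $\R$, and so it vanishes. Lemma \ref{doub} then gives \eqref{univ}. For model equations, \eqref{univ} extends to all $\rho>0$ by rescaling. Hence a solution on $]-\infty,T[\,\times\R^N$ satisfies $u\le C(T-t)^{-\g}$. Applying Proposition \ref{bdd} on $]-\infty,T'[$ for every $T'<T$ proves Theorem \ref{T1}.

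Let now $u$ be as in Theorem \ref{T2} ii). By \eqref{univ}, $u$ is bounded on compact time intervals and $u\le C(T-t)^{-\g}$ near $T$. Take arbitrary sequences $t_n\uparrow T$ and $x_n\in\R^N$, and let $u_n$ be the rescaling at $(t_n,x_n)$ with factor $\sqrt{T-t_n}$. By Lemma \ref{comp} and Theorem \ref{T1}, a subsequence of $u_n$ converges, together with $\partial_iu_n$ and $\partial_{ij}u_n$ for $i,j\le d$, either to zero or to \eqref{ode} with $T_*\ge1$. Evaluation at the origin gives the claim on $\A u$ and the bound $\limsup(T-t)^\g\|u(t)\|_\infty\le\g^\g$.

Finally, by Remark \ref{mp}, the solution of $\xi'=\xi^p+\mu\xi$ with $\xi(t)=\|u(t)\|_\infty$ must blow up by time $T$. This means that $\|u(t)\|_\infty^q\ge\mu/(e^{q\mu(T-t)}-1)$, which is the matching lower bound.
\end{proof}

\section{Optimality of the exponent}\label{sec4}
In this section $d<N$ and $2/N<q<2/d$. We first make a reduction. The function
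\[
 \beta\longmapsto\frac q2\sum_{k=0}^rd_k(\beta-2k-1)^+-(\beta-1)
\]
equals $qd-2<0$ at $\beta=3$ and tends to $+\infty$. So it has a zero $\beta>3$. Discard the blocks $x^{(k)}$ with $2k+1\ge\beta$. At least two blocks remain, and every solution of the reduced equation solves the original one. We may therefore assume that
\begin{equation}\label{beta}
 \sigma:=\beta-2r-1>0,\qquad(\beta-1)(qN-2)=q(Q-N)>0 .
\end{equation}
In particular $d<2\g<N$. Theorem \ref{T3} follows from the next result, which is proved in the rest of the section.

\begin{proposition}\label{casc}
There exist $T>0$, $\mu\ge1$, a measurable $a:[0,T[\,\to[\mu^{-1},\mu]$ and a solution $u$ of \eqref{scalar} on $]0,T[\,\times\R^N$ such that $u(t_j,0)\to\infty$ along a sequence $t_j\uparrow T$, and
\begin{equation}\label{decay}
 u(t,x)\le C\big(T-t+|x|_B^2\big)^{-\g}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
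We show that a large constant diffusivity, switched on at any time $t_j$, prevents the blow-up. Consider first $a\equiv1$, with linear semigroup $\Pc_t$, and a bounded continuous datum $0\le\varphi\le\e|x|_B^{-2\g}$. We use a supersolution of the kind given in \cite{RS}. Fix $1<\ell<p$ with $2\g\ell<Q$, and let $H(t)=\Pc_t(|\cdot|_B^{-2\g\ell})$. The kernel of $\Pc_t$ is a probability density bounded by $Ct^{-Q/2}$. Splitting the integral at $|x|_B=\sqrt t$ gives $H(t)\le Ct^{-\g\ell}$. By Jensen's inequality, $v=2\e H^{1/\ell}$ satisfies
\[
 \Pc_t\varphi+\int_0^t\Pc_{t-s}v(s)^p\,ds\le\e H(t)^{1/\ell}+C\e^pH(t)\int_0^ts^{\g(\ell-1)-1}ds\le(\e+C\e^p)H(t)^{1/\ell}\le v(t)
\]
if $\e$ is small. So the Picard iterates are bounded by $v\le Ct^{-\g}$, and the solution is global.

If $a\equiv\bar a\ge1$, the substitution $x\mapsto\sqrt{\bar a}\,x$ reduces the equation to the case $a\equiv1$. By \eqref{decay},
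\[
 u(t_j,\sqrt{\bar a}\,x)\le C\,\bar a^{-\g/(2r+1)}|x|_B^{-2\g}.
\]
Fix $\bar a$ large, independently of $j$, and replace $a(t)$ by $\bar a$ for $t\ge t_j$. We obtain solutions $u_j$ on $]0,\infty[\,\times\R^N$ of equations \eqref{scalar} with a common ellipticity constant, and $u_j(t_j,0)\to\infty$. Lemma \ref{doub} applies.
\end{proof}

\begin{notation}
For positive numbers or symmetric matrices, $X\asymp X'$ means $C^{-1}X'\le X\le CX'$. Unless otherwise stated, constants depend only on $B,p,\alpha$. We write $\asymp_\theta$ and $C_\theta$ when they may also depend on the small parameter $\theta$ introduced below.
\end{notation}

\subsection{Reaction followed by a pulse of diffusion}
Fix $0<\nu<\min\{\alpha,2\g-d\}$. For $y=(y',y'')\in\R^d\times\R^{N-d}$ let
\[
 w_*(y)=e^{-|y'|^2/2}\,(1+|y''|^2)^{\frac d2-\g}.
\]
Let $\Wc_\e$ be the set of even functions $w\ge0$ with $w(0)=1$ and $\|w-w_*\|_{2,\nu}\le\e$. The function $w_*$ vanishes at infinity and has a unique maximum point, which is non-degenerate. So we can fix $\e_0>0$ such that every $w\in\Wc_{\e_0}$ satisfies
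\begin{equation}\label{nondeg}
 w(y)\le1-c\min\{|y|^2,1\},\qquad H_w:=-\tfrac q2\nabla^2w(0)\asymp I,
\end{equation}
and such that
\begin{equation}\label{eps0}
 (4\e_0)^q\le\tfrac18,\qquad\big(1-(2\e_0)^q\big)^{-\g}\le\tfrac32 .
\end{equation}

\begin{definition}
A function $\varphi$ is \emph{of type} $(m,\Sigma)$, with $m>0$ and $\Sigma$ positive definite, if $\varphi(x)=(qm)^{-\g}w(\Lambda^{-1}x)$, where $\Lambda\Lambda^*=\Sigma$ and the \emph{profile} $w$ belongs to $\Wc_{\e_0}$.
\end{definition}

Let $F_h\varphi=\varphi\,(1-qh\varphi^q)^{-\g}$ be the flow of $\xi'=\xi^p$. In the next lemma we let reaction and transport act almost until blow-up, and then diffuse instantaneously in the first $d$ variables.

\begin{lemma}\label{step}
There exist $C_0\ge1$ and $\delta_0>0$ with the following property. Let $\varphi$ be of type $(m,\Sigma)$, let $0<\eta<1$, $s>0$ and $h=(1-\eta)m$, and set
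\[
 \Sigma^-=\eta\,e^{hB}\Sigma e^{hB^*},\qquad
 \Dc=\frac{\det(\Sigma^-+s\Pi)}{\det\Sigma^-},\qquad
 \varphi^+=G_{s\Pi}\big[(F_h\varphi)(e^{-hB}\,\cdot)\big].
\]
Assume that
\begin{equation}\label{small}
 \eta\le\delta_0,\qquad\eta\,\Dc^{q/2}\le\delta_0,\qquad s\,\Pi(\Sigma^-)^{-1}\Pi\ge\delta_0^{-1}\Pi .
\end{equation}
Then $\varphi^+$ is of type $(m^+,\Sigma^+)$ with a profile in $\Wc_{\e_0/2}$, where $m^+\asymp m\eta\Dc^{q/2}$ and $\Sigma^+\asymp\Sigma^-+s\Pi$ with constant $C_0$.
\end{lemma}

\begin{proof}
Let $w$ and $\Lambda$ be associated with $\varphi$. Set $\Lambda_1=\sqrt\eta\,e^{hB}\Lambda H_w^{-1/2}O$, where the orthogonal matrix $O$ is chosen so that
\[
 s\,\Lambda_1^{-1}\Pi(\Lambda_1^{-1})^*=\diag(L^2,0),
\]
with $L$ a positive diagonal $(d\times d)$-matrix. By \eqref{nondeg}, $\Lambda_1\Lambda_1^*\asymp\Sigma^-$. The eigenvalues of $L^2$ are the non-zero eigenvalues of $s\Pi(\Lambda_1\Lambda_1^*)^{-1}\Pi$. Hence $L^2\ge c\delta_0^{-1}I_d$ and $\det L^2\asymp\det(I_d+L^2)\asymp\Dc$.

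We have $(F_h\varphi)(e^{-hB}x)=(qm\eta)^{-\g}v(\Lambda_1^{-1}x)$, where
\[
 v(z)=\Big(1+\frac{w(y)^{-q}-1}\eta\Big)^{-\g}=\eta^\g\,w(y)\big(1-(1-\eta)w(y)^q\big)^{-\g},\qquad y=\sqrt\eta\,H_w^{-1/2}Oz .
\]
Let $v_*(z)=(1+|z|^2)^{-\g}$, and let $|\cdot|_z$ be the $C^{2,\nu}$ norm on the unit ball centered at $z$. We claim that
\begin{equation}\label{verr}
 |v-v_*|_z\le C\eta^{\nu/2}(1+|z|)^{\nu-2\g}+C\eta^\g .
\end{equation}
Suppose first that $|z|\le c\eta^{-1/2}$, with $c$ so small that $w\ge\frac12$ in the corresponding region. By \eqref{nondeg} and Taylor's formula, $v^{-q}\asymp1+|z|^2$ on the unit ball centered at $z$, and $|v^{-q}-v_*^{-q}|_z\le C\eta^{\nu/2}(1+|z|)^{2+\nu}$. After division by $1+|z|^2$, both $v^{-q}$ and $v_*^{-q}$ are bounded in $|\cdot|_z$ and bounded away from zero. Taking the power $-\g$ gives \eqref{verr}. If $|z|\ge c\eta^{-1/2}$, then $w(y)\le1-c'$, and the second formula for $v$ together with Lemma \ref{compo} gives $|v|_z\le C\eta^\g$. The same bound holds for $v_*$, and \eqref{verr} is proved.

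Let $\Lambda^+=\Lambda_1\diag(L,I_{N-d})$. Then
\[
 \varphi^+(\Lambda^+y)=\frac{(qm\eta)^{-\g}}{(2\pi)^{d/2}\det L}\ \mathcal I[v](y),\qquad
 \mathcal I[v](y):=\int_{\R^d}e^{-|y'-L^{-1}\xi|^2/2}\,v(\xi,y'')\,d\xi .
\]
Derivatives in $y'$ fall on the Gaussian and derivatives in $y''$ fall on $v$. Since $2\g-\nu>d$, \eqref{verr} gives
\[
 \|\mathcal I[v-v_*]\|_{2,\nu}\le C\eta^{\nu/2}+C\eta^\g\det L\le C\big(\delta_0^{\nu/2}+\delta_0^\g\big).
\]
The function $v_*$ and its derivatives up to order three are bounded by $C(1+|\xi|)^{-2\g}$. By dominated convergence, $\mathcal I[v_*]\to w_*\int_{\R^d}(1+|\xi|^2)^{-\g}d\xi$ in $C^3(\R^N)$ as $L^{-1}\to0$. Hence, if $\delta_0$ is small, $\mathcal I[v](0)\asymp1$ and $\mathcal I[v]/\mathcal I[v](0)\in\Wc_{\e_0/2}$. It follows that $m^+\asymp m\eta(\det L)^q\asymp m\eta\Dc^{q/2}$. Finally,
\[
 \Sigma^+=\Lambda_1\diag(L^2,I_{N-d})\Lambda_1^*\asymp\Lambda_1\big(I+\diag(L^2,0)\big)\Lambda_1^*=\Lambda_1\Lambda_1^*+s\Pi\asymp\Sigma^-+s\Pi .\qedhere
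\]
\end{proof}

\subsection{Covariance of a sequence of pulses}
The condition $\sigma>0$ in \eqref{beta} ensures that only the last $r+1$ pulses matter.

\begin{lemma}\label{cov}
Let $K\ge1$. Let $0=\tau_0>\tau_1>\cdots$ and $\omega_1,\omega_2,\dots$ satisfy
\[
 K^{-1}\le\theta^i(\tau_{i-1}-\tau_i)\le K,\qquad K^{-i}\le\theta^{(1-\beta)i}\omega_i\le K^i,\qquad i\ge1,
\]
and let $S=\sum_{i\ge1}\omega_iJ(\tau_i)$. If $\theta>0$ is small in terms of $K$, then
\[
 \det(S+\Pi)\asymp\theta^{b_0},\qquad\Pi S^{-1}\Pi\ge c\,\theta^{-\sigma}\Pi,\qquad S+\Pi\asymp_\theta I .
\]
Here $b_0$ depends only on $B$ and $\beta$, and the constants may depend on $K$. The same estimates hold for any symmetric matrix that lies between two such sums.
\end{lemma}

\begin{proof}
The ranges of the matrices $B_1^*\cdots B_k^*$ form a decreasing family of subspaces of $\R^d$. In an orthonormal basis adapted to it, the map $\zeta\mapsto\pi_\zeta$ of \eqref{poly} identifies $\R^N$ with a product of $d$ spaces of scalar polynomials. Each factor consists of all polynomials of degree less than some $n\le r+1$. The quadratic forms of $S$ and $\Pi$ split accordingly, so it suffices to consider one factor. Set $\omega_0=1$.

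For $l<n\le i$, the $l$-th Lagrange polynomial for the nodes $\tau_0,\dots,\tau_{n-1}$ is bounded at $\tau_i$ by $C\theta^{-(i-l)(n-1)}$. Since $\beta-1-2(n-1)\ge\sigma$, every polynomial $\pi$ of degree less than $n$ satisfies
\begin{equation}\label{tail}
 \sum_{i\ge n}\omega_i\pi(\tau_i)^2\le C\sum_{i\ge n}K^i\theta^{\sigma(i-n+1)}\sum_{l<n}\omega_l\pi(\tau_l)^2\le C\theta^\sigma\sum_{l<n}\omega_l\pi(\tau_l)^2 .
\end{equation}
So the form of $S+\Pi$ is comparable to $\sum_{l<n}\omega_l\pi(\tau_l)^2$. This gives the third estimate. In the monomial basis, the latter form has determinant $\prod_{l<n}\omega_l\prod_{k<l<n}(\tau_k-\tau_l)^2$, which is comparable to a fixed power of $\theta$. This gives the first estimate.

By \eqref{tail}, the polynomial with $\pi(0)=1$ that vanishes at $\tau_1,\dots,\tau_{n-1}$ has $\sum_{i\ge1}\omega_i\pi(\tau_i)^2\le C\theta^\sigma$. Thus for each $\xi$ in the range of $\Pi$ there is $\zeta$ with $\Pi\zeta=\xi$ and $\la S\zeta,\zeta\ra\le C\theta^\sigma|\xi|^2$. The second estimate follows from $\la\xi,\zeta\ra^2\le\la S^{-1}\xi,\xi\ra\la S\zeta,\zeta\ra$. The last assertion holds by monotonicity.
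\end{proof}

\subsection{Construction of the blow-up solution}
\begin{proof}[Proof of Proposition \ref{casc}]
We first choose $\theta$ small, and then a parameter $\e$ small in terms of $\theta$. No constant will depend on $j$ or on $\e$.

\emph{Step 1: the induction scheme.} Let $t_0=0$ and $m_0=E_0=1$. For $i\le0$ define auxiliary times and weights by $t_i-t_{i-1}=\theta^{i-1}$ and $W_i=\theta^{(1-\beta)i}$. Let $\Sigma_0=\sum_{i\le0}W_iJ(t_i)$, and let $u(0)$ be a smooth compactly supported function of type $(m_0,\Sigma_0)$.

For $j\ge1$ we shall define a time $t_j$, a number $E_j>0$ and the coefficient $a$ on $[t_{j-1},t_j[$, so that the mild solution $u(t_j)$ is of some type $(m_j,\Sigma_j)$. In analogy with \eqref{Psi}, set
\begin{equation}\label{feedback}
 \Psi_j=\frac{\det(E_j\Sigma_j)^{q/2}}{m_jE_j}\quad(j\ge0),\qquad
 W_j=\theta^{(1-\beta)j}\Big(\frac{\Psi_{j-1}}{\Psi_0}\Big)^{\frac2{qN-2}}\quad(j\ge1).
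\end{equation}
The $j$-th pulse will have variance $W_j/E_j$. The last factor in $W_j$ compensates for the constants lost in the previous steps. With $C_1=2C_0$ and $C_2=C_1^{1+qN/2}$, we prove by induction that
\begin{gather}
 C_1^{-1}\theta^j\le m_j\le C_1\theta^j,\label{I1}\\
 \sum_{i\le j}C_1^{-(j-i+1)}W_iJ(t_i-t_j)\le E_j\Sigma_j\le\sum_{i\le j}C_1^{\,j-i+1}W_iJ(t_i-t_j),\label{I2}\\
 C_2^{-1}\le\Psi_j/\Psi_{j-1}\le C_2,\qquad\tfrac12m_{j-1}\le t_j-t_{j-1}\le m_{j-1}\qquad(j\ge1).\label{I3}
\end{gather}
This is clear for $j=0$. Assume it for all indices smaller than $j$. Then $W_i/W_{i-1}\asymp\theta^{1-\beta}$ for all $i\le j$.

\emph{Step 2: choice of the pulse.} For $0<\eta\le\frac12$ put
\[
 t_j=t_{j-1}+(1-\eta)m_{j-1},\qquad E_j=E_{j-1}/\eta,\qquad s=W_j/E_j .
\]
Let $\Sigma^-$, $\Dc$ and $\varphi^+$ be as in Lemma \ref{step}, with $\varphi=u(t_{j-1})$, and let $D_j=D(\theta^{j/2})$. By \eqref{I2} and \eqref{hom}, the matrix $\theta^js^{-1}D_j^{-1}\Sigma^-D_j^{-1}$ lies between two sums as in Lemma \ref{cov}, with
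\[
 \tau_i=\theta^{-j}(t_{j-i}-t_j),\qquad\omega_i=C_1^{\mp i}\,W_{j-i}/W_j,
\]
and with $K$ independent of $j,\theta,\eta$. Since $\theta^jD_j^{-1}\Pi D_j^{-1}=\Pi$, we obtain
\begin{gather}
 \det\big(E_j(\Sigma^-+s\Pi)\big)\asymp W_j^N\,\theta^{j(Q-N)+b_0},\label{c1}\\
 s\,\Pi(\Sigma^-)^{-1}\Pi\ge c\,\theta^{-\sigma}\Pi,\qquad
 D_j^{-1}(\Sigma^-+s\Pi)D_j^{-1}\asymp_\theta s\,\theta^{-j}I .\label{c2}
\end{gather}
In the same way, $\det(E_j\Sigma^-)=\det(E_{j-1}\Sigma_{j-1})\asymp W_{j-1}^N\theta^{(j-1)(Q-N)+b_0}$. Thus $\Dc\asymp\theta^{Q-N\beta}$, and by \eqref{beta} we have $\Dc^{q/2}\asymp\theta^{1-\beta}$, uniformly in $\eta$. By continuity we can fix $\eta$ so that
\begin{equation}\label{eta}
 m_{j-1}\,\eta\,\Dc^{q/2}=\theta^j .
\end{equation}
Then $\eta\asymp\theta^\beta$ and $\eta\Dc^{q/2}\asymp\theta$. Together with \eqref{c2}, this gives \eqref{small} for small $\theta$. So $\varphi^+$ is of type $(m^+,\Sigma^+)$ as in Lemma \ref{step}, and $C_0^{-1}\theta^j\le m^+\le C_0\theta^j$.

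Using \eqref{eta} and \eqref{c1}, and then \eqref{feedback} and \eqref{beta}, we find
\[
 \Psi_{j-1}=\frac{\det\big(E_j(\Sigma^-+s\Pi)\big)^{q/2}}{\theta^jE_j}
 \asymp_\theta\frac s{\theta^j}\,W_j^{\frac{qN}2-1}\theta^{\frac{jq(Q-N)}2}
 =\frac s{\theta^j}\,\frac{\Psi_{j-1}}{\Psi_0}.
\]
In view of \eqref{c2}, this proves
\begin{equation}\label{compact}
 s\asymp_\theta\theta^j,\qquad D_j^{-1}\Sigma^+D_j^{-1}\asymp_\theta I .
\end{equation}

\emph{Step 3: realization with an elliptic coefficient.} Set
\[
 a=\e\ \text{ on }[t_{j-1},t_j-\e\theta^j[\,,\qquad a=\frac s{2\e\theta^j}\ \text{ on }[t_j-\e\theta^j,t_j[\,.
\]
By \eqref{compact}, $\e\le a\le C_\theta/\e$. By comparison with the ODE, $u$ exists up to $t_j$ and
\begin{equation}\label{typeI}
 u\le(q\eta m_{j-1})^{-\g}\le C_\theta\,\theta^{-\g j}\qquad\text{on }[t_{j-1},t_j]\times\R^N .
\end{equation}
By uniqueness, $u$ is even in $x$.

Rescale at $(t_j,0)$ with factor $\theta^{j/2}$, and let $U$ be the Lagrangian form. The time interval becomes $[-\hat h,0]$ with $\hat h\asymp\theta^{-1}$. With $U_0=U(-\hat h)$ and $\hat s=s\theta^{-j}$, the function $\varphi^+$ becomes $\hat\varphi^+=G_{\hat s\Pi}F_{\hat h}U_0$.

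We claim that $U_0$, $U(0)$ and $\hat\varphi^+$ are bounded by $C_\theta$ in $C^{2,\alpha}$. If $j\ge r+1$, apply Lemma \ref{reg} on the rescaled image of $[t_{j-r-1},t_j]$. There the length of the interval, the solution and the total covariance are at most $C_\theta$, by \eqref{typeI} and \eqref{compact}. The interval contains $r+1$ pulses of variance $\asymp_\theta1$, at mutual distances at least $c$. Since $\pi_\zeta$ has degree at most $r$, the total covariance is at least $C_\theta^{-1}I$. This bounds $U(0)$. If $j\le r$, use instead the smoothness of $u(0)$ in the same lemma. The bound for $U_0$ is obtained in the same way. The bound for $\hat\varphi^+$ follows from it by Lemma \ref{reg} with $\At=0$.

The functions $F_{t+\hat h}U_0$, $-\hat h\le t\le0$, are bounded and Lipschitz continuous with constant $C_\theta$. On $[-\hat h,-\e]$ the accumulated covariance is at most $C_\theta\e$. So the mild formulation and Gronwall's lemma give $|U(t)-F_{t+\hat h}U_0|\le C_\theta\sqrt\e$ there. On $[-\e,0]$ the reaction contributes at most $C_\theta\e$. Hence
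\begin{equation}\label{approx}
 \big\|U(t)-G_{\C(t)}F_{t+\hat h}U_0\big\|_\infty\le C_\theta\sqrt\e,\qquad-\hat h\le t\le0,
\end{equation}
where $\C(t)=0$ for $t\le-\e$ and $\C(t)=\frac{\hat s}\e\int_{-\e}^tJ$ otherwise. Since $|\C(0)-\hat s\Pi|\le C_\theta\e$, we get $\|U(0)-\hat\varphi^+\|_\infty\le C_\theta\sqrt\e$.

By interpolation, $\|U(0)-\hat\varphi^+\|_{2,\nu}\to0$ as $\e\to0$, uniformly in $j$. The profile of $\varphi^+$ lies in $\Wc_{\e_0/2}$, and its rescaled parameters are controlled by \eqref{compact} and $m^+\asymp\theta^j$. Therefore, for small $\e$, the function $u(t_j)$ is of type $(m_j,\Sigma_j)$ with $\Sigma_j=\Sigma^+$ and $\frac12\le m_j/m^+\le2$. This gives \eqref{I1}. Property \eqref{I2} follows from the identity
\[
 E_j(\Sigma^-+s\Pi)=e^{(t_j-t_{j-1})B}E_{j-1}\Sigma_{j-1}e^{(t_j-t_{j-1})B^*}+W_j\Pi .
\]
Property \eqref{I3} follows from \eqref{eta}, which gives
\[
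 \frac{\Psi_j}{\Psi_{j-1}}=\frac{\theta^j}{m_j}\Big(\frac{\det\Sigma_j}{\det(\Sigma^-+s\Pi)}\Big)^{q/2}.
\]
The induction is complete. We have $T:=\lim t_j<\infty$ and $u(t_j,0)=(qm_j)^{-\g}\to\infty$.

\emph{Step 4: decay in space.} For small $\theta$, \eqref{I1} and \eqref{I3} give
\begin{equation}\label{Tt}
 c\,\theta^j\le T-t\le2m_{j-1},\qquad t_{j-1}\le t\le t_j .
\end{equation}
In the notation of Step 3, let $M=\|U_0\|_\infty\asymp_\theta1$. Since $w_*$ vanishes at infinity and $D_{j-1}^{-1}\Sigma_{j-1}D_{j-1}^{-1}\asymp_\theta I$, we have $U_0\le2\e_0M$ outside a ball of radius $C_\theta$. There $F_{t+\hat h}U_0\le3\e_0M$, by \eqref{eps0}. As $\C(t)\le C_\theta I$, \eqref{approx} shows that, for small $\e$, we have $U\le4\e_0M$ on $[-\hat h,0]$ outside a larger ball of radius $C_\theta$.

Now $\theta$, $\e$ and $\mu$ are fixed, and constants may depend on them. Let $V(t,x)=u(T+t,e^{tB}x)$ for $-T\le t<0$. Let $\varrho$ be a function that is smooth and positive on $\R^N\setminus\{0\}$ and satisfies $\varrho(D(\lambda)x)=\lambda\varrho(x)$. By the last estimate, \eqref{eps0}, \eqref{typeI} and \eqref{Tt}, there is $R_0\ge1$ such that
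\[
 |t|V^q\le C\ \text{ everywhere},\qquad |t|V^q\le\g/4\ \text{ on }\Omega:=\{\varrho(x)^2\ge R_0|t|\}.
\]
We conclude with a barrier, in the spirit of the non-degeneracy theorem of \cite{GK2}. Let
\[
 \bar V=(\g/2)^\g\,\psi^{-\g},\qquad\psi=|t|+\delta\varrho^2 .
\]
By \eqref{hom}, on $\Omega$ we have $|\tr(J\nabla^2\varrho^2)|\le C$ and $\la J\nabla\varrho^2,\nabla\varrho^2\ra\le C\varrho^2$. Hence, for small $\delta$,
\[
 \partial_t\bar V-a(T+t)\tr(J\nabla^2\bar V)-\bar V^p\ge\Big(\frac\g2-C\delta\Big)\frac{\bar V}\psi\ge0\qquad\text{on }\Omega .
\]
We also have $|t|\bar V^q\ge\g/4$ wherever $\delta\varrho^2\le|t|$. For small $\delta$, this covers the lateral boundary of $\Omega$ and the compact support of $V(-T)$. By Remark \ref{mp}, $V\le\bar V$ on $\Omega$. Therefore $V\le C(|t|+\varrho^2)^{-\g}$ everywhere. Since $|e^{tB}x|_B^2\le C(|t|+\varrho(x)^2)$ by homogeneity, this proves \eqref{decay}.
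\end{proof}

\appendix
\section{Regularity of mild solutions}
The function $\xi^p$ need not be twice differentiable at zero. The sign condition makes up for this.

\begin{lemma}\label{compo}
Let $\Phi(0)=0$ and $|\Phi^{(i)}(\xi)|\le K\xi^{p-i}$ for $0<\xi\le K$ and $0\le i\le3$. If $0\le\varphi\le K$ on $\R^N$, then $\|\Phi(\varphi)\|_{C^2}\le C\|\varphi\|_{C^2}$. If also $\|\varphi\|_{C^2}\le K$, then $\|\Phi(\varphi)\|_{2,\alpha}\le C(1+\|\varphi\|_{2,\alpha})$. Here $C=C(K,N,p,\alpha)$, and $\alpha$ may be replaced by any smaller positive exponent.
\end{lemma}

\begin{proof}
We use Glaeser's inequality $|\nabla\varphi|^2\le2\|\nabla^2\varphi\|_\infty\,\varphi$, which follows from Taylor's formula and $\varphi\ge0$. We have $\nabla^2\Phi(\varphi)=\Phi'(\varphi)\nabla^2\varphi+g$, where $g=\Phi''(\varphi)\nabla\varphi\otimes\nabla\varphi$ is extended by zero to $\{\varphi=0\}$. The bound $|g|\le C\|\nabla^2\varphi\|_\infty\varphi^q$ gives the first claim.

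If $\|\varphi\|_{C^2}\le K$, then $\sqrt\varphi$ is Lipschitz continuous. Both $g$ and $\Phi'(\varphi)$ are bounded by $C\varphi^q$, and on $\{\varphi>0\}$ their gradients are bounded by $C\varphi^{q-1/2}$. Use the gradient bound if $|x-y|\le c\sqrt{\varphi(x)}$, and the pointwise bound otherwise. This shows that both functions are H\"older continuous with exponent $\min\{1,2q\}\ge\alpha$.
\end{proof}

\begin{lemma}\label{reg}
Let $\At\ge0$ be any bounded measurable matrix function, and let $0\le U\le K$ be a mild solution of \eqref{lag} on $[t_0,t_1]$. Assume that $t_1-t_0\le K$ and $\C(t_0,t_1)\le KI$. If either $\|U(t_0)\|_{2,\alpha}\le K$ or $\C(t_0,t_1)\ge K^{-1}I$, then $\|U(t_1)\|_{2,\alpha}\le C(K,N,p,\alpha)$.
\end{lemma}

\begin{proof}
For a matrix $Z$ let $\|\varphi\|_Z=\sup_x\|\varphi(x+Z\,\cdot)\|$, where $\|\cdot\|$ is the norm of either $C^2$ or $C^{2,\alpha}$. For $0\le\C\le KI$, the Cameron--Martin formula reads
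\[
 G_\C\varphi(x+Z\zeta+\C\zeta)=\mathbb E\Big[\varphi(x+Z\zeta+X)\,e^{\la\zeta,X\ra-\frac12\la\C\zeta,\zeta\ra}\Big].
\]
Since $x$ is arbitrary, it is enough to estimate the norm in $\zeta$ on the unit ball. We obtain $\|G_\C\varphi\|_{Z+\C}\le C\|\varphi\|_Z$.

Let $Z(t)=Z_0+\C(t_0,t)$, with $Z_0=I$ in the first case and $Z_0=0$ in the second. In both cases $\|U(t_0)\|_{Z_0}\le K$. The Picard iterates $U_n$, started from zero, increase to $U$ and satisfy
\[
 \|U_{n+1}(t)\|_{Z(t)}\le C+C\int_{t_0}^t\|U_n(s)^p\|_{Z(s)}\,ds .
\]
By Lemma \ref{compo} and induction, these norms are bounded uniformly in $n$, first for $C^2$ and then for $C^{2,\alpha}$. The bound passes to $U$. Finally, $Z(t_1)^{-1}$ is bounded in terms of $K$.
\end{proof}

\section{Interior estimates and compactness}
The following lemma is proved by the usual perturbation argument. See \cite{Lu} and \cite{BB} for Schauder estimates in this setting.

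\begin{lemma}\label{comp}
Let $T\le\infty$. Let $u_n$ solve equations \eqref{eq}, with a common $\mu$, on open sets that eventually contain every compact subset of $]-\infty,T[\,\times\R^N$. Assume that $u_n$ is locally bounded, uniformly for large $n$, and that
\[
 \sup_t\big([a^n_{ij}(t,\cdot)]_\alpha+\|a^n_i(t,\cdot)\|_\alpha+\|a^n_0(t,\cdot)\|_\alpha\big)\longrightarrow0 .
\]
Then, along a subsequence, $a^n_{ij}(\cdot,0)$ converges weakly-$*$ to some $a_{ij}$, and $u_n$ converges locally uniformly to a solution of \eqref{model}, together with $\partial_iu_n$ and $\partial_{ij}u_n$ for $i,j\le d$.
\end{lemma}

\begin{proof}
We omit the index $n$. The evolution operator of the linear equation with coefficients $a_{ij}(t,0)$ is
\[
 \Pc_{s,t}\varphi(x)=\big(G_{e^{sB}\C(s,t)e^{sB^*}}\varphi\big)(e^{-(t-s)B}x).
\]
Let $\tau=t-s$. If $\tau=1$, the covariance is comparable to $I$. Every derivative of $\Pc_{s,t}\varphi$ is then bounded by $C\|\varphi\|_\infty$, and also by $C[\varphi]_\alpha$ if its order is positive. Let $\partial^l$ be a derivative of order $l\le2$ in the first $d$ variables, and let $g=\partial^l\Pc_{s,t}\varphi$. By \eqref{hom}, for all $\tau>0$,
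\[
 \|g\|_\infty\le C\tau^{-l/2}\Theta,\qquad|g(x+y)-g(x)|\le C\tau^{-l/2}\min\{1,|y|_B/\sqrt\tau\}\,\Theta .
\]
Here $\Theta=\|\varphi\|_\infty$, and for $l\ge1$ we may also take $\Theta=\tau^{\alpha/2}[\varphi]_\alpha$.

Write $\|w\|=\sup_t\|w(t)\|_\alpha$. Let $w$ have the regularity of Definition \ref{defsol} and be supported in a fixed compact set, with $f=Yw-\sum a_{ij}(t,0)\partial_{ij}w$. Apply Duhamel's formula, first from a time before the support and then from time $t-\e$. Integration of the previous bounds gives, for $0<\e\le1$,
\begin{equation}\label{sch}
 \sum_{i,j\le d}\|\partial_{ij}w\|\le C\|f\|,\qquad
 \|w\|+\sum_{i\le d}\|\partial_iw\|\le C\e^{-1}\|w\|_\infty+C\e^{1/4}\|f\|_\infty .
\end{equation}

Given a compact set, choose cut-off functions $\chi_k$, $k\ge0$, equal to $1$ near it and supported in a fixed larger compact set. We require that $\chi_{k+1}=1$ near the support of $\chi_k$ and that $\|\chi_k\|_{C^3}\le C8^k$. Let $w_k=\chi_ku$, let $f_k$ be the corresponding right-hand side, and set $Z_k=\|w_k\|+\sum_{i\le d}\|\partial_iw_k\|$. The equation gives
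\[
 \|f_k\|\le o(1)\sum_{i,j\le d}\|\partial_{ij}w_k\|+C8^kZ_{k+1}
\]
as $n\to\infty$, uniformly in $k$. For large $n$, the first estimate in \eqref{sch} then yields $\|f_k\|\le C8^kZ_{k+1}$. The second one, with $\e=c\,8^{-4k}$, gives
\[
 Z_k\le C8^{4k}+8^{-5}Z_{k+1}.
\]
For each fixed $u$ we have $Z_k=O(8^k)$, so this inequality can be iterated. It follows that $Z_0$, $Z_1$ and $\|\partial_{ij}w_0\|$ are bounded independently of $n$.

Hence $u_n$ is locally equicontinuous in $x$ and Lipschitz continuous along $Y$, uniformly in $n$. A subsequence converges locally uniformly, and the derivatives converge by interpolation. The limit inherits the H\"older bounds. We pass to the limit in the integral identity of Definition \ref{defsol} by the weak-$*$ convergence of $a^n_{ij}(\cdot,0)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACCM} G.~Ascione, D.~Castorina, G.~Catino and C.~Mantegazza, \emph{A matrix Harnack inequality for semilinear heat equations}, arXiv:2107.13846.
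\bibitem{BB} S.~Biagi and M.~Bramanti, \emph{Schauder estimates for Kolmogorov--Fokker--Planck operators with coefficients measurable in time and H\"older continuous in space}, J. Math. Anal. Appl., 533 (2024).
\bibitem{BP} M.~Bramanti and S.~Polidoro, \emph{Fundamental solutions for Kolmogorov--Fokker--Planck operators with time-depending measurable coefficients}, Math. Eng., 2 (2020), pp.~734--771.
\bibitem{CCK} X.~Cao, M.~Cerenzia and D.~Kazaras, \emph{Harnack estimate for the endangered species equation}, Proc. Amer. Math. Soc., 143 (2015), pp.~4537--4545.
\bibitem{CC} I.~Capuzzo Dolcetta and A.~Cutr\`\i, \emph{On the Liouville property for sublaplacians}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 25 (1997), pp.~239--256.
\bibitem{F} H.~Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I, 13 (1966), pp.~109--124.
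\bibitem{GK1} Y.~Giga and R.~V.~Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J., 36 (1987), pp.~1--40.
\bibitem{GK2} Y.~Giga and R.~V.~Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math., 42 (1989), pp.~845--884.
\bibitem{Ha} R.~S.~Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom., 1 (1993), pp.~113--126.
\bibitem{Hu} H.~Huang, \emph{A matrix differential Harnack estimate for a class of ultraparabolic equations}, Potential Anal., 41 (2014); arXiv:1306.4810.
\bibitem{KL} A.~E.~Kogoj and E.~Lanconelli, \emph{Liouville theorems for a class of linear second-order operators with nonnegative characteristic form}, Bound. Value Probl., (2007), Art. ID 48232.
\bibitem{KPP} A.~E.~Kogoj, Y.~Pinchover and S.~Polidoro, \emph{On Liouville-type theorems and the uniqueness of the positive Cauchy problem for a class of hypoelliptic operators}, J. Evol. Equ., 16 (2016), pp.~905--943.
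\bibitem{Ko} N.~J.~Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J., 32 (1983), pp.~603--614.
\bibitem{LP} E.~Lanconelli and S.~Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino, 52 (1994), pp.~29--63.
\bibitem{Lee} P.~W.~Y.~Lee, \emph{Sharp Harnack inequalities for a family of hypoelliptic diffusions}, arXiv:1510.07537.
\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math., 156 (1986), pp.~153--201.
\bibitem{LPP} G.~Lucertini, S.~Pagliarani and A.~Pascucci, \emph{Optimal regularity for degenerate Kolmogorov equations in non-divergence form with rough-in-time coefficients}, J. Evol. Equ., 23 (2023).
\bibitem{Lu} A.~Lunardi, \emph{Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 24 (1997), pp.~133--164.
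\bibitem{MZ} F.~Merle and H.~Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math., 51 (1998), pp.~139--196.
\bibitem{Pa} A.~Pascucci, \emph{Fujita type results for a class of degenerate parabolic operators}, Adv. Differential Equations, 4 (1999), pp.~755--776.
\bibitem{PPe} A.~Pascucci and A.~Pesce, \emph{On stochastic Langevin and Fokker--Planck equations: the two-dimensional case}, J. Differential Equations, 310 (2022), pp.~443--483.
\bibitem{PPo} A.~Pascucci and S.~Polidoro, \emph{On the Harnack inequality for a class of hypoelliptic evolution equations}, Trans. Amer. Math. Soc., 356 (2004), pp.~4383--4394.
\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. II: Parabolic equations}, Indiana Univ. Math. J., 56 (2007), pp.~879--908.
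\bibitem{Qu} P.~Quittner, \emph{Optimal Liouville theorems for superlinear parabolic problems}, Duke Math. J., 170 (2021), pp.~1113--1136.
\bibitem{RS} J.~C.~Robinson and M.~Sier\.z\c{e}ga, \emph{Supersolutions for a class of semilinear heat equations}, Rev. Mat. Complut., 26 (2013), pp.~341--360.
\bibitem{RT} M.~Ruzhansky and B.~T.~Torebek, \emph{Sharp lifespan estimates for heat equations with H\"ormander operators}, arXiv:2610.40547.
\end{thebibliography}

\end{document}
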